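\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\JB}[1]{\langle #1\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jx}{\langle \xi\rangle}
\newcommand{\jz}{\langle \zeta\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gev}{\mathcal{G}}
\newcommand{\Res}{\mathcal{R}_t}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ini}{\mathrm{in}}

\title[Couette flow for the Stokes-transport equation]{A short proof of the stability of the three-dimensional Couette flow for the Stokes-transport equation}
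\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sinambela, Zhao and Zi proved that the Couette flow with density $-Y$ is an asymptotically stable solution of the Stokes-transport equation on $\T\times\R\times\T$ under Gevrey-$\frac1s$ perturbations, $\frac12<s\le1$. We give a short, self-contained proof of their theorem with the same decay rates. It uses one energy, which remains bounded, and one Fourier weight, which is given by an explicit formula and controls both the echoes and the lift-up effect. A small modification of the weight extends the theorem to all $\frac13<s\le1$.
\end{abstract}

\maketitle

\section{Introduction}

On the domain $\Omega=\T\times\R\times\T$, with coordinates $(X,Y,Z)$, the Stokes-transport system reads
\begin{equation}\label{eq:ST}
\partial_t\varrho+v\cdot\nabla\varrho=0,\qquad -\Delta v+\nabla p=-\varrho e_2,\qquad \nabla\cdot v=0 .
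\end{equation}
The unknowns are the density $\varrho$, the velocity $v$ and the pressure $p$, and gravity points along $-e_2=(0,-1,0)$. The system arises in the sedimentation of particles without inertia \cite{Hofer}; see \cite{Leblond} for its Cauchy problem.

Two mechanisms are known to produce decay in equations of this kind. The first is a stable stratification, which was used for a fluid at rest in \cite{DGL}, and for the porous medium equation in \cite{Elgindi}. The second is mixing by a shear flow. Its nonlinear theory for the two-dimensional Euler equation began with Bedrossian and Masmoudi \cite{BM}; see also \cite{IJ}. Stability of the two-dimensional Couette flow in Gevrey-3 type classes was obtained in \cite{MSZ} for the Boussinesq system without thermal diffusion, and in \cite{SZZ2} for \eqref{eq:ST}.

In three dimensions, Sinambela, Zhao and Zi \cite{SZZ} combined the two mechanisms to prove the stability of
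\[
v_{\rm s}=(Y,0,0)^\top,\qquad \varrho_{\rm s}=-Y,\qquad p_{\rm s}=\tfrac12Y^2 .
\]
The differences $U=v-v_{\rm s}$, $\Theta=\varrho-\varrho_{\rm s}$ and $P=p-p_{\rm s}$, with $U(t)\in L^2$, obey
\begin{equation}\label{eq:pert}
\begin{cases}
\partial_t\Theta+Y\partial_X\Theta-U^{(2)}+U\cdot\nabla\Theta=0,\\
-\Delta U+\nabla P=-\Theta e_2,\qquad\nabla\cdot U=0,\\
\Theta|_{t=0}=\Theta_{\ini}.
\end{cases}
\end{equation}
The purpose of this paper is to give a short proof of their result, which we state in terms of the norm
\[
\|\phi\|_{\Gev^\lambda}^2=\sum_{k,\alpha\in\Z}\int_\R e^{2\lambda(|k|+|\eta|+|\alpha|)^s}|\wh\phi(k,\eta,\alpha)|^2\,d\eta .
\]

\begin{theorem}\label{thm:main}
Let $\frac12<s\le1$ and $\lambda_{\ini}>\lambda_\infty>0$. There are $\epsilon_0\in(0,\frac12]$ and $C>1$, depending only on these parameters, with the following property. If $\Theta_{\ini}$ is real and $\|\Theta_{\ini}\|_{\Gev^{\lambda_{\ini}}}<\epsilon<\epsilon_0$, then \eqref{eq:pert} has a unique solution $\Theta\in C([0,\infty);H^3)$, and there is a profile $\Theta_\infty$ with $\|\Theta_\infty\|_{\Gev^{\lambda_\infty}}\le C\epsilon$ such that, for all $t\ge0$,
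\begin{align}
\|\Theta(t,X+tY,Y,Z)-\Theta_\infty(X,Y,Z)\|_{\Gev^{\lambda_\infty}}&\le\frac{C\epsilon}{\jt^2}+\frac{C\epsilon^2}{\jt},\label{eq:scat}\\
\Big\|\int_\T\Theta(t)\,dX-\frac1{2\pi}\int_{\T^2}\Theta(t)\,dXdZ\Big\|_{\Gev^{\lambda_\infty}}&\le\frac{C\epsilon}{\jt^3},\label{eq:zero}\\
\|U(t)\|_{L^2}+\jt\Big\|U^{(2)}(t)-\frac1{2\pi}\int_\T U^{(2)}(t)\,dX\Big\|_{L^2}&\le\frac{C\epsilon}{\jt^3}.\label{eq:vel}
\end{align}
If in addition $Y\Theta_{\ini}\in L^1(\Omega)$, then $\Theta_{\ini}$ and $\Theta_\infty$ are integrable and have the same integral. In particular, $\int_\Omega\Theta_{\ini}=0$ implies $\int_\Omega\Theta_\infty=0$.
\end{theorem}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{SZZ}. There it is also assumed that $\|Y\Theta_{\ini}\|_{L^1}$ and $\sup_\eta e^{\lambda_{\ini}|\eta|^s}|\wh{\Theta_{\ini}}(0,\eta,0)|$ are small, which we do not need. The estimate \eqref{eq:scat} is printed in \cite{SZZ} with $X-tY$. The function estimated in the proof there is the one written above.
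\end{rem}

\begin{rem}
It is suggested in \cite[Section 1.2]{SZZ} that the condition $s>\frac12$ might be relaxed, and conjectured that one cannot go beyond Gevrey-3. In Section \ref{sec:G3}, which is not used in the proof of Theorem \ref{thm:main}, we extend the theorem to $s>\frac13$. We do not address the endpoint $s=\frac13$ or the conjectured sharpness.
\end{rem}

\subsection{Notations}
Frequencies are written $\xi=(k,\eta,\alpha)\in\Z\times\R\times\Z$, and $\int d\xi$ includes the sums over $k$ and $\alpha$. The Fourier transform is unitary, and a symbol and its Fourier multiplier have the same name. The Euclidean norm is $|\cdot|$, and
\[
\jt=1+t,\qquad \jx=1+|k|+|\eta|+|\alpha|,\qquad r=\sqrt{k^2+\alpha^2},\qquad \xi_t=(k,\eta-kt,\alpha).
\]
When a second frequency $\xi'=(k',\eta',\alpha')$ is present, we always put $\zeta=\xi-\xi'$. A prime on a symbol then means evaluation at $\xi'$, and a symbol without prime or argument is evaluated at $\xi$. We often use that $|\xi'|\le\jz|\xi|$ if $|\xi|\ge1$, and in the same way $r'\le\jz r$ if $r\ne0$. Constants, including those implied by $\les$ and $\approx$, depend only on $s,\lambda_{\ini},\lambda_\infty$.

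\subsection{Main ideas}
As in \cite{SZZ}, we follow the shear and set
\[
\theta(t,x,y,z)=\Theta(t,x+ty,y,z),\qquad V(t,x,y,z)=U(t,x+ty,y,z).
\]
In these variables $\nabla_{X,Y,Z}$ has the symbol $i\xi_t$. Solving the Stokes system, we find that \eqref{eq:pert} is equivalent to
\begin{equation}\label{eq:theta}
\partial_t\theta+D\theta+u\cdot\nabla\theta=0,\qquad \wh u=\su\,\wh\theta,\qquad \wh V=\sv\,\wh\theta,
\end{equation}
where
\[
D=\frac{r^2}{|\xi_t|^4},\qquad
\sv=\frac{\big(k(\eta-kt),\,-r^2,\,\alpha(\eta-kt)\big)}{|\xi_t|^4},\qquad
\su=\sv+tDe_1 .
\]
All three symbols vanish when $r=0$. Directly from these formulas,
\begin{equation}\label{eq:sym}
D\le|\sv|=\frac{r}{|\xi_t|^3}\le\sqrt D\le1,\qquad |\su|\le\jt|\sv|,\qquad \su\cdot\xi=0,\qquad \su'\cdot\xi=\sv'\cdot\xi_t .
\end{equation}
In particular $\nabla\cdot u=0$. For two frequencies that differ only in the vertical component,
\begin{equation}\label{eq:same}
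|\su'\cdot\zeta|=D'|\zeta|\quad\text{and}\quad D'\le\jz^4D\qquad\text{if }(k',\alpha')=(k,\alpha).
\end{equation}
If $k\ne0$, then $\jt\le|k|+|\eta|+|\xi_t|\le\jx|\xi_t|$, which gives the decay due to mixing:
\begin{equation}\label{eq:mix}
|\sv|\le\jx^4\jt^{-3}\quad\text{and}\quad|\sv^{(2)}|=D\le\jx^6\jt^{-4}\qquad\text{if }k\ne0 .
\end{equation}

The difficulty is the term $tDe_1$ in $\su$. For $k\ne0$ it is large near the critical time $t=\eta/k$ and produces echoes. For $k=0$ it grows linearly, like the lift-up effect for the Navier-Stokes equation \cite{BGM}. The proof in \cite{SZZ}, which is the only one we know of, controls the echoes by the recursively defined weight of \cite{BM}. It deals with the lift-up effect by letting the top norm grow like $t^{3/2}$ and recovering the decay through a hierarchy of eight norms.

We replace both devices by the explicit weight \eqref{eq:M}, which rests on two observations. First, the coupling from a resonant mode to its neighbours and the coupling in the opposite direction have a product of size at most $t^{-2}$. Rescaling the resonant mode therefore reduces both to $t^{-1}$. Second, the damping $D$ and the slow decrease of the Gevrey radius together dissipate every resonant mode at a rate much larger than $t^{-1}$. This absorbs the rescaled couplings and also the time derivative of the weight. Both observations apply to the modes $k=0\ne\alpha$, which we simply regard as resonant at all large times. The weighted energy then stays bounded, and one application of Duhamel's formula gives the decay of the zero mode.

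Several ingredients come from earlier work. Gevrey energies with a decreasing radius are classical \cite{LO}. The splitting into reaction and transport, and the idea of giving resonant modes a larger weight, are from \cite{BM}. The symmetrization in Section \ref{sec:energy} is standard; see for instance \cite{IJ}. From \cite{SZZ} we take the frequency-by-frequency treatment of the zero mode, the splitting of its source term, and the use of the decreasing radius in that estimate. That paper also proposes, without constructing one, to replace the factor $t^{3/2}$ by a frequency-dependent weight. No result of these papers is used below.

\section{Growth Mechanism and Choice of Weight}\label{sec:weight}

\subsection{Toy model and definition of the weight}
The following computation serves only as motivation. Let $k\ne0$ and $r\le t$. At a resonant frequency, where $\eta\approx kt$, we have $|\su|\les t/r^2$. At the neighbouring frequencies $(k\pm1,\eta,\alpha)$ we have $|\xi_t|\approx t$, and hence $|\su|\les r^2/t^3$. In the worst case, their interaction through a low frequency of size $\epsilon$ is
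\[
\partial_t\theta_{\rm NR}=\epsilon\,\frac{t}{r^2}\,\theta_{\rm R},\qquad \partial_t\theta_{\rm R}=\epsilon\,\frac{r^2}{t^3}\,\theta_{\rm NR}.
\]
In the unknowns $\theta_{\rm NR}$ and $(t^2/r^2)\theta_{\rm R}$, both coupling coefficients equal $\epsilon/t$. Since $r^{-2}$ is the maximum of $D$ over time, we are led to put
\[
d(\xi)=\sup_{t\in\R}D(t,\xi)=
\begin{cases}
r^{-2},&k\ne0,\\
\alpha^2|\xi|^{-4},&k=0\ne\alpha,\\
0,&r=0.
\end{cases}
\]
Fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and is supported in $[-\frac12,\frac12]$. Our weight is
\begin{equation}\label{eq:M}
M(t,\xi)=\big(1+\jt^2d(\xi)\big)^{\chi(q)},\qquad q=\frac{\eta-kt}{\jt}.
\end{equation}
It differs from $1$ only on the \emph{resonant set}
\[
\Res=\big\{\xi:\ r\ne0,\ |\eta-kt|\le\tfrac12\jt\big\}.
\]
For $\xi\in\Res$ we have
\begin{equation}\label{eq:Mup}
0\le M-1\le\frac{\jt^2}{r^2},\qquad\text{and}\qquad M-1\le\frac{\jt^2}{|\xi|^2}\quad\text{if }k=0 .
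\end{equation}
Also $|k|\jt\le|k|+|\eta|+\frac12\jt$ on this set, so that
\begin{equation}\label{eq:high}
|k|\jt\le2\jx\qquad\text{for }\xi\in\Res .
\end{equation}

Next, let
\[
a=\tfrac1{10}\big(s-\tfrac12\big),\qquad
\lambda(t)=\lambda_\infty+\tfrac12(\lambda_{\ini}-\lambda_\infty)\jt^{-a},\qquad
A_\sigma(t,\xi)=\jx^\sigma e^{\lambda(t)\jx^s}.
\]
For $\sigma\ge0$ the triangle inequality gives
\begin{equation}\label{eq:alg}
A_\sigma(\xi)\le A_\sigma(\xi')A_\sigma(\zeta),\qquad\text{and}\qquad
A_\sigma(\xi)\le2^\sigma A_\sigma(\xi')A_0(\zeta)\quad\text{if }\jz\le\JB{\xi'} .
\end{equation}
The total rate at which the linear part of \eqref{eq:theta} dissipates $A_\sigma\wh\theta$ is
\begin{equation}\label{eq:Gamma}
\Gamma=D-\dot\lambda(t)\jx^s\approx D+\jx^s\jt^{-1-a}.
\end{equation}

\subsection{Properties of the multipliers}
The first lemma makes the second observation of the introduction precise.

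\begin{lemma}\label{lem:Gamma}
Suppose that $\xi\in\Res$ or that $k=0\ne\alpha$. Then $\Gamma\gtrsim\jx^{1/2}\jt^{a-1}$. Consequently
\begin{equation}\label{eq:1/t}
\jt^{-1}\les\sqrt{\Gamma\Gamma'}\qquad\text{for every }\xi',
\end{equation}
and for each $C_0$ there is a constant $C$ such that
\begin{equation}\label{eq:absorb}
C_0\jx^{1/2}\jt^{-1}\le\tfrac12\Gamma+C\jt^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
If $2\jx\ge\jt^{1/5}$, then $\jx^{s-1/2}=\jx^{10a}\gtrsim\jt^{2a}$, and the second term of \eqref{eq:Gamma} gives the lower bound. Otherwise $k=0\ne\alpha$ by \eqref{eq:high}, and
\[
D\ge\jx^{-4}\ge\jx^{1/2}\jt^{-9/10}\ge\jx^{1/2}\jt^{a-1}.
\]
Since $\Gamma'\gtrsim\jt^{-1-a}$ for every $\xi'$, we obtain \eqref{eq:1/t}. The lower bound also yields \eqref{eq:absorb} for $t$ larger than some $T_0=T_0(C_0)$. For $t\le T_0$, the quantity $C_0\jx^{1/2}-\frac12\Gamma$ is bounded above, by \eqref{eq:Gamma} and $s>\frac12$.
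\end{proof}

\begin{lemma}\label{lem:M}
For all $t\ge0$ and all $\xi,\xi'$ the following hold.
\begin{enumerate}
\item[(a)] $\partial_t\log M\le\frac12\Gamma+C\jt^{-2}$.
\item[(b)] $M\les\jz^6M'$, provided that $k=k'\ne0$ or $(k,\alpha)=(k',\alpha')$.
\item[(c)] $|\su|\les M\sqrt{\Gamma\Gamma'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\xi\in\Res$. As $\partial_tq=-(k+q)/\jt$,
\[
\jt\,|\partial_t\log M|\le2+(|k|+1)\,|\partial_q\chi(q)|\log\big(1+\jt^2d\big).
\]
If $k=0$ and $\partial_q\chi(q)\ne0$, then $|\eta|\ge\jt/4$, so $\jt^2d\le16$. If $k\ne0$, the logarithm is at most $\log(1+\jt^2/k^2)\les(\jt/|k|)^{1/2}$. By \eqref{eq:high}, the right side is $O(\jx^{1/2})$ in both cases, and we apply \eqref{eq:absorb}.

(b) We have $d\le\jz^4d'$. This follows from $r'\le\jz r$ if $k\ne0$, and from \eqref{eq:same} if $k=0$. The number $\mu=|\chi(q)-\chi(q')|$ satisfies $\mu\le1$ and $\mu\jt\les|\zeta|$. By $d\le1$ and Bernoulli's inequality,
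\[
M\le\big(1+\jt^2d\big)^{\chi(q')}\big(1+\jt\big)^{2\mu}\le\jz^4M'\big(1+\mu\jt\big)^2\les\jz^6M'.
\]

(c) We may assume $r\ne0$. By \eqref{eq:sym}, $|\su|\le\sqrt D+\jt D$. If $|q|\le\frac14$, then $\xi\in\Res$ and $M\ge1+\jt^2D$. Hence $|\su|\le2M/\jt$, and we use \eqref{eq:1/t}. If $|q|>\frac14$, then $|\xi_t|\ge\max\{r,\jt/4\}$, and so
\[
\sqrt D=r|\xi_t|^{-2}\les\min\big\{\jt^{-1},\,r^a\jt^{-1-a}\big\}.
\]
Thus $|\su|\les\sqrt D\les\jx^{s/2}\jt^{-1-a}\les\sqrt{\Gamma\Gamma'}$ by \eqref{eq:Gamma}.
\end{proof}

\section{Energy Functional and Bootstrap Proposition}\label{sec:boot}

To have all quantities finite from the start, we estimate the solutions of the truncated equation
\begin{equation}\label{eq:trunc}
\partial_t\theta+D\theta+\Pi_n(u\cdot\nabla\theta)=0,\qquad\theta(0)=\Pi_n\Theta_{\ini},
\end{equation}
where $\Pi_n$ is the projection onto $|\xi|\le n$. This is a locally Lipschitz ordinary differential equation in the real space $\Pi_nL^2$. Its solution is global because its $L^2$ norm does not increase. No constant below depends on $n$ or on the length of the time interval.

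The energy is
\[
E(t)=\|W\theta(t)\|_{L^2},\qquad W=AM,\qquad A=A_{23}.
\]

\begin{prop}[Bootstrap]\label{prop:boot}
There are $\delta_*,C_*>0$ such that $E\le\delta_*$ on $[0,T]$ implies $E\le C_*E(0)$ on $[0,T]$.
\end{prop}

This follows from two estimates. Let $f$ be the part of $\theta$ with frequencies $k=0\ne\alpha$, and define
\[
g(t,\xi)=|\wh\theta(t,\xi)|+\jt^3|\wh f(t,\xi)| .
\]
By \eqref{eq:sym} and \eqref{eq:mix}, this function controls the velocity:
\begin{equation}\label{eq:Vg}
|\wh V|\le\frac{\jx^4}{\jt^3}\,g,\qquad|\wh u|\le\frac{\jx^4}{\jt^2}\,g,\qquad\text{and}\qquad|\wh V^{(2)}|\le\frac{\jx^6}{\jt^4}\,g\quad\text{if }k\ne0 .
\end{equation}

\begin{prop}\label{prop:energy}
For all $t\ge0$,
\[
\frac{d}{dt}E^2+\|\sqrt\Gamma\,W\theta\|_{L^2}^2\le C\jt^{-2}E^2+C\|A_{10}g\|_{L^1}\|\sqrt\Gamma\,W\theta\|_{L^2}^2 .
\]
\end{prop}

\begin{prop}\label{prop:decay}
There is $\delta_0>0$ such that, if $\|A\theta\|_{L^2}\le\delta\le\delta_0$ on $[0,T]$, then $\|A_{10}g\|_{L^1\cap L^2}\les\delta$ on $[0,T]$.
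\end{prop}

We prove these two propositions in Sections \ref{sec:energy} and \ref{sec:zero}.

\begin{proof}[Proof of Proposition \ref{prop:boot}]
Since $M\ge1$, Proposition \ref{prop:decay} gives $\|A_{10}g\|_{L^1}\les\delta_*$. For small $\delta_*$, the last term in Proposition \ref{prop:energy} is therefore absorbed by the left side, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We have $E(0)\les\epsilon$, because $M(0,\cdot)\le2$ and $\lambda(0)<\lambda_{\ini}$. For small $\epsilon_0$, Proposition \ref{prop:boot} and the continuity of $E$ give $E\les\epsilon$ for all times. By Proposition \ref{prop:decay},
\begin{equation}\label{eq:global}
\|A\theta(t)\|_{L^2}+\|A_{10}g(t)\|_{L^1\cap L^2}\les\epsilon\qquad\text{for all }t\ge0 .
\end{equation}
Letting $n\to\infty$, we obtain the unique solution of \eqref{eq:theta} with datum $\Theta_{\ini}$, and it satisfies \eqref{eq:global}. The routine details are in Appendix \ref{app:wp}.

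The function in \eqref{eq:zero} is $2\pi f$, so \eqref{eq:zero} is contained in \eqref{eq:global}. The change of variables preserves $L^2$ norms and averages in $X$, so \eqref{eq:vel} follows from \eqref{eq:Vg} and \eqref{eq:global}. By \eqref{eq:alg} and Young's inequality, the same two bounds give
\[
\|\partial_t\theta\|_{\Gev^{\lambda_\infty}}\les\|A_0\wh V\|_{L^2}+\|A_0\wh u\|_{L^1}\|A_1\wh\theta\|_{L^2}\les\epsilon\jt^{-3}+\epsilon^2\jt^{-2}.
\]
Hence $\theta(t)$ converges in $\Gev^{\lambda_\infty}$ to a limit $\Theta_\infty$ of norm $O(\epsilon)$, and integration over $[t,\infty)$ yields \eqref{eq:scat}. The statement about the integral of $\Theta_\infty$ is checked in Appendix \ref{app:mass}.\qed

\section{Main energy estimate}\label{sec:energy}

In this section we prove Proposition \ref{prop:energy}. By \eqref{eq:trunc}, \eqref{eq:Gamma} and Lemma \ref{lem:M}(a),
\[
\frac d{dt}E^2+\|\sqrt\Gamma\,W\theta\|_{L^2}^2\le C\jt^{-2}E^2+C|I|,\qquad I=\iint W(\xi)^2Q(\xi,\omega)\,d\xi\,d\omega,
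\]
where
\[
Q(\xi,\omega)=\operatorname{Re}\Big[i\,\big(\wh u(\xi-\omega)\cdot\omega\big)\,\wh\theta(\omega)\,\overline{\wh\theta(\xi)}\Big].
\]
Since $u$ is real and divergence free, $Q(\omega,\xi)=-Q(\xi,\omega)$. Thus $I$ is the integral of $(W(\xi)^2-W(\omega)^2)Q(\xi,\omega)$ over the set where $W(\xi)>W(\omega)$, and
\begin{equation}\label{eq:I}
|I|\le2\iint\big(W(\xi)-W(\omega)\big)_+\,|\wh u(\xi-\omega)\cdot\omega|\,|\wh\theta(\omega)|\,|W\wh\theta(\xi)|\,d\xi\,d\omega .
\end{equation}
We claim that, for all $\xi$ and $\xi'$,
\begin{align}
M\,|\su'\cdot\zeta|\,|\wh\theta(\zeta)|&\les M'\sqrt{\Gamma\Gamma'}\,\jz^{10}g(\zeta),\label{eq:R}\\
A^{-1}(W-W')_+\,|\wh u(\zeta)\cdot\xi'|&\les M'\sqrt{\Gamma\Gamma'}\,\jz^{10}g(\zeta).\label{eq:T}
\end{align}

These two inequalities finish the proof. On the part of \eqref{eq:I} where $\JB\omega\le\JB{\xi-\omega}$ (reaction), we drop $W(\omega)$ and use \eqref{eq:R} with $\zeta=\omega$. On the remaining part (transport), we use \eqref{eq:T} with $\xi'=\omega$. In both cases $\jz\le\JB{\xi'}$, so $A\les A'A_0(\zeta)$ by \eqref{eq:alg}. With $F=\sqrt\Gamma\,W|\wh\theta|$ we arrive at
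\[
|I|\les\iint F(\xi)F(\xi')\,(A_{10}g)(\xi-\xi')\,d\xi\,d\xi'\le\|A_{10}g\|_{L^1}\|F\|_{L^2}^2 .
\]

\subsection{Reaction term}\label{sec:reaction}
We prove \eqref{eq:R}, assuming as we may that $r'\ne0$. Lemma \ref{lem:M}(c), with the two frequencies exchanged, gives
\begin{equation}\label{eq:c'}
|\su'\cdot\zeta|\les\jz\,M'\sqrt{\Gamma\Gamma'} .
\end{equation}
This is sufficient when $M=1$, so let $\xi\in\Res$.

\smallskip
\noindent\textbf{Case 1: $k\ne k'$.} We have $t\le|k-k'|t\le|\xi'_t|+\frac12\jt+|\eta-\eta'|$, and therefore $\jt\le4\jz|\xi'_t|$. It follows that
\[
|\su'|\le\frac{r'}{|\xi'_t|^3}+\frac{t\,(r')^2}{|\xi'_t|^4}\les\jz^4\frac{(r')^2}{\jt^3}\le\jz^6\frac{r^2}{\jt^3}.
\]
By \eqref{eq:Mup} and \eqref{eq:1/t}, $(M-1)|\su'\cdot\zeta|\les\jz^7\jt^{-1}\les\jz^7\sqrt{\Gamma\Gamma'}$. Adding \eqref{eq:c'} gives \eqref{eq:R}.

\smallskip
\noindent\textbf{Case 2: $k=k'$ and $\alpha\ne\alpha'$.} Here $\wh\theta(\zeta)=\wh f(\zeta)$. Hence $M|\wh\theta(\zeta)|\le(1+\jt^2)|\wh f(\zeta)|\le g(\zeta)$, and \eqref{eq:c'} applies.

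\smallskip
\noindent\textbf{Case 3: $k=k'$ and $\alpha=\alpha'$.} By \eqref{eq:same}, $|\su'\cdot\zeta|\le\jz^3\sqrt{DD'}\le\jz^3\sqrt{\Gamma\Gamma'}$. By Lemma \ref{lem:M}(b), $M\les\jz^6M'$. The product of these bounds gives \eqref{eq:R}.

\subsection{Transport term}\label{sec:transport}
We prove \eqref{eq:T}. Since $M'\ge1$,
\begin{equation}\label{eq:split}
A^{-1}(W-W')_+\le(1-A'/A)_++(M-1).
\end{equation}
The first term vanishes unless $\jx\ge\JB{\xi'}$. In that case the mean value theorem gives $1-A'/A\le\log(A/A')\les\jz\JB{\xi'}^{s-1}$. By \eqref{eq:Vg} and \eqref{eq:Gamma},
\[
(1-A'/A)_+\,|\wh u(\zeta)\cdot\xi'|\les\jx^{s/2}\JB{\xi'}^{s/2}\jt^{-2}\jz^5g(\zeta)\les\sqrt{\Gamma\Gamma'}\,\jz^5g(\zeta).
\]

The second term of \eqref{eq:split} vanishes unless $\xi\in\Res$. By \eqref{eq:sym},
\[
|\wh u(\zeta)\cdot\xi'|=|\wh u(\zeta)\cdot\xi|=|\wh V(\zeta)\cdot\xi_t|\le r\,|\wh V(\zeta)|+|\eta-kt|\,|\wh V^{(2)}(\zeta)| .
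\]
From \eqref{eq:Mup} and \eqref{eq:Vg} we get $(M-1)\,r\,|\wh V(\zeta)|\le\jt^{-1}\jz^4g(\zeta)$. Using also $|\eta-kt|\le\jt$, and Lemma \ref{lem:M}(b) in the last line, we get
\[
(M-1)|\eta-kt|\cdot|\wh V^{(2)}(\zeta)|\les
\begin{cases}
\jt^3\cdot\jt^{-4}\jz^6g(\zeta),&k\ne k',\\
\jt^2\cdot\jt^{-3}\jz^4g(\zeta),&k=k'=0,\\
\jt\jz^6M'\cdot\jt^{-3}\jz^4g(\zeta),&k=k'\ne0 .
\end{cases}
\]
Each of these bounds is at most $\jt^{-1}M'\jz^{10}g(\zeta)$, so \eqref{eq:T} follows from \eqref{eq:1/t}. This proves Proposition \ref{prop:energy}.\qed

\section{Decay estimate of the zero mode}\label{sec:zero}

Here we prove Proposition \ref{prop:decay}. Put $N=u\cdot\nabla\theta$ and $h=\jt^3A_{14}\wh f$. For $k=0\ne\alpha$, the symbol $D$ is independent of time and satisfies $D\ge\jx^{-4}$. Define
\[
K=\sup_{0\le t\le T}\ \sup_{\xi:\,k=0\ne\alpha}\ \jt^3D^{-1}A_{14}|\wh N| .
\]
This number is finite, since $\wh N$ is bounded and supported in $|\xi|\le2n$. On these frequencies, \eqref{eq:trunc} gives
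\[
\big|\partial_th+(\Gamma-3\jt^{-1})h\big|\le KD,
\]
and $\Gamma-3\jt^{-1}\ge\frac12D-C\jt^{-2}$ by \eqref{eq:absorb}. Duhamel's formula shows that, for $t\le T$ and almost every $\xi$,
\begin{equation}\label{eq:h}
|h(t,\xi)|\les|h(0,\xi)|+K\int_0^tDe^{-D(t-\tau)/2}\,d\tau\le|h(0,\xi)|+2K .
\end{equation}
Since $\|h(0)\|_{L^2}\le\delta$ and $\jx^{-4}\in L^1\cap L^\infty$, the proposition follows once we show that $K\les\delta^2$.

Let $k=0\ne\alpha$. The quantity in the definition of $K$ is bounded by $C\int J\,d\xi'$, where
\[
J=\jt^3D^{-1}A_{14}(\xi)\,|\su'\cdot\zeta|\,|\wh\theta(\xi')|\,|\wh\theta(\zeta)| .
\]
As $\xi_t=\xi$, we have $\su'\cdot\zeta=\su'\cdot\xi=\sv'\cdot\xi$ by \eqref{eq:sym}. Hence
\begin{equation}\label{eq:J}
J\le\jt^3A_{19}(\xi)\,|\sv'|\,|\wh\theta(\xi')|\,|\wh\theta(\zeta)| .
\end{equation}
Write $G=A_{19}|\wh\theta|$, so that $\|G\|_{L^1\cap L^2}\les\delta$. Since $J=0$ when $r'=0$, there are three cases, and in each of them we use \eqref{eq:alg}.

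\smallskip
\noindent\textbf{Case 1: $k'\ne0$.} By \eqref{eq:J} and \eqref{eq:mix}, $J\le|A_{23}\wh\theta|(\xi')\,G(\zeta)$.

\smallskip
\noindent\textbf{Case 2: $k'=0$ and $\alpha'\notin\{0,\alpha\}$.} Then $\wh\theta=\wh f$ at both $\xi'$ and $\zeta$. By \eqref{eq:J}, $|\sv'|\le1$ and $\jx^5\les\JB{\xi'}^5+\jz^5$, we have $J\les|h(\xi')|\,G(\zeta)+G(\xi')\,|h(\zeta)|$.

\smallskip
\noindent\textbf{Case 3: $k'=0$ and $\alpha'=\alpha$.} By \eqref{eq:same}, $D^{-1}|\su'\cdot\zeta|\le\jz^5$. The definition of $J$ then gives $J\le|h(\xi')|\,G(\zeta)$.

\smallskip
Integrating in $\xi'$ and inserting \eqref{eq:h}, we find
\[
K\les\delta^2+\sup_{t\le T}\big\||h|*G\big\|_{L^\infty}\les\delta^2+\sup_{t\le T}\big(\|h(0)\|_{L^2}\|G\|_{L^2}+K\|G\|_{L^1}\big)\les\delta^2+\delta K .
\]
For small $\delta_0$ this gives $K\les\delta^2$, and Proposition \ref{prop:decay} is proved.\qed

\section{Extension to lower Gevrey regularity}\label{sec:G3}

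\begin{theorem}\label{thm:G3}
Theorem \ref{thm:main} also holds for $\frac13<s\le\frac12$.
\end{theorem}

The condition $s>\frac12$ was needed only to absorb $\partial_t\log M$. We now switch $M$ off when $k^2\gtrsim\jt$, where the echoes are weak, and control those echoes by a bounded weight. The same distinction between strong and weak resonances is made in \cite{MSZ,SZZ2}. The bounded weight is a ghost weight in the sense of \cite{Alinhac}, summed over neighbouring modes in the spirit of \cite{WZ,LLZ}.

\begin{proof}
Fix $s_0\in(\frac13,s)$ and now take $a=\frac1{10}(s-s_0)$. Lemma \ref{lem:Gamma} holds with $\jx^{s_0}$ in place of $\jx^{1/2}$, since its proof uses only $s-s_0=10a>0$, $s_0\le\frac12$ and $a\le\frac1{10}$. Proposition \ref{prop:decay}, which does not involve $M$, therefore remains valid. Redefine
\[
M=\big(1+\jt^2d\big)^{\chi(q)\chi(k^2/\jt)} .
\]
The bounds \eqref{eq:Mup} and the proof of Lemma \ref{lem:M}(b) are unaffected, and so is the proof of Lemma \ref{lem:M}(a) for $k=0$. For $k\ne0$, the function $\partial_t\log M$ vanishes unless $\xi\in\Res$ and $k^2\le\jt$. There \eqref{eq:high} gives $|k|^3+\jt\les\jx$, so
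\[
\jt\,|\partial_t\log M|\les|k|\log(1+\jt^2)\les\jx^{s_0}.
\]
Thus Lemma \ref{lem:M}(a) holds as well.

Let $\gamma_0=\min\{\jt,k^2\}|\xi_t|^{-2}$, with $\gamma_0=0$ if $k=0$, and set
\[
\gamma(t,\xi)=\sum_{l\in\Z}\frac{\gamma_0(t,l,\eta,\alpha)}{(1+|k-l|)^3},\qquad\Phi=\int_0^t\gamma\,d\tau,\qquad\wt\Gamma=\Gamma+\gamma,\qquad\wt W=AMe^{-\Phi}.
\]
For $k\ne0$ we have $\int_0^\infty\gamma_0\,d\tau\le\int_\R k^2|\xi_\tau|^{-2}d\tau\le\pi$. For $\tau\le t$ we have $\min\{\JB\tau,k^2\}\le\jt^{1/2}|k|$ and $|\xi_t|\le|\xi_\tau|+|k|t$, whence
\[
|\xi_t|\int_0^t\gamma_0\,d\tau\le\jt^{1/2}\int_0^t\Big(\frac{|k|}{|\xi_\tau|}+\frac{tk^2}{|\xi_\tau|^2}\Big)d\tau\les\jt^{3/2}.
\]
Summing over $l$ with the help of $|\xi_t|\le|(l,\eta-lt,\alpha)|+|k-l|\jt$, we obtain
\begin{equation}\label{eq:Phi}
0\le\Phi\les1,\qquad|\xi_t|\,\Phi\les\jt^{3/2}.
\end{equation}

We repeat Section \ref{sec:energy} with $\wt W\approx AM$ and $\wt\Gamma\ge\Gamma$ in place of $W$ and $\Gamma$. The additional dissipation $\gamma$ comes from differentiating $e^{-\Phi}$. Two steps change.

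The first is Lemma \ref{lem:M}(c), whose proof still applies when $k^2\le\jt/4$. When $k^2>\jt/4$, \eqref{eq:sym} gives $|\su|\le\jt|\xi_t|^{-2}\le4\gamma_0$. Moreover $\gamma_0\le\gamma$ and $\gamma_0\le\jz^2\gamma_0(t,k,\eta',\alpha')\le\jz^5\gamma'$. In all cases, therefore,
\[
|\su|\les\jz^3M\sqrt{\wt\Gamma\wt\Gamma'} .
\]
So \eqref{eq:c'} holds with $\jz^4$ in place of $\jz$, which is enough for every case of Section \ref{sec:reaction}.

The second is \eqref{eq:split}, which becomes
\[
A^{-1}(\wt W-\wt W')_+\le\big(M-e^{-\Phi'}A'/A\big)_+\le(1-A'/A)_++(M-1)+\Phi'.
\]
By \eqref{eq:sym}, \eqref{eq:Vg} and \eqref{eq:Phi}, the new term contributes
\[
\Phi'\,|\wh u(\zeta)\cdot\xi'|\le\Phi'\,|\xi'_t|\,|\wh V(\zeta)|\les\jt^{-3/2}\jz^4g(\zeta)\les\sqrt{\Gamma\Gamma'}\,\jz^4g(\zeta).
\]
Hence Proposition \ref{prop:energy} holds for $\wt W$ and $\wt\Gamma$. Since $\wt W\gtrsim A$ and $\wt W(0,\cdot)\le2A(0,\cdot)$, the argument of Section \ref{sec:boot} applies.
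\end{proof}

\appendix

\section{Existence and uniqueness}\label{app:wp}

Denote the solution of \eqref{eq:trunc} by $\theta_n$ and its velocity by $u_n$. It solves \eqref{eq:theta} with the forcing term $(1-\Pi_n)(u_n\cdot\nabla\theta_n)$, whose $L^2$ norm is $O(1/n)$ by \eqref{eq:Vg} and \eqref{eq:global}. Using $D\ge0$, $\nabla\cdot u_n=0$ and $|\su|\le\jt$, we get
\[
\frac d{dt}\|\theta_n-\theta_m\|_{L^2}\le\jt\,\|\nabla\theta_m\|_{L^\infty}\|\theta_n-\theta_m\|_{L^2}+\frac Cn+\frac Cm .
\]
By Gronwall's inequality, \eqref{eq:global} and interpolation, $(\theta_n)$ converges in $C([0,T];H^j)$ for all $T$ and $j$. The limit solves \eqref{eq:theta}, and it satisfies \eqref{eq:global} by Fatou's lemma. The same inequality, without the last two terms, holds for any two solutions in $C([0,T];H^3)$ and proves uniqueness.

\section{The integral of the limiting profile}\label{app:mass}

Assume that $Y\Theta_{\ini}\in L^1$. By \eqref{eq:Vg} and \eqref{eq:global}, the nonlinearity $N=\nabla\cdot(u\theta)$ satisfies
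\[
\|N\|_{W^{2,1}}\les\|u\theta\|_{W^{3,1}}\les\|u\|_{H^3}\|\theta\|_{H^3}\les\jt^{-2},\qquad\int_\Omega N=0 .
\]
Let a bar denote the average in $(x,z)$. Since $D=0$ when $r=0$, we have $\overline\Theta_\infty-\overline\Theta_{\ini}=-\int_0^\infty\overline N\,dt$, and this function of $y$ is integrable with integral zero. By Fubini's theorem, it only remains to show that $\Theta_{\ini}$ and $\Theta_\infty$ belong to $L^1(\Omega)$.

Let $\Omega_j=\T\times(j,j+1)\times\T$ and $b_j=\|\Theta_{\ini}\|_{L^1(\Omega_j)}$, so that $\sum_j|j|b_j<\infty$. We use the interpolation inequality \cite[Theorem 5.2]{AF}
\[
\|\phi\|_{W^{2,1}(\Omega_j)}\les\|\phi\|_{L^1(\Omega_j)}^{2/3}\|\phi\|_{W^{6,1}(\Omega_j)}^{1/3}.
\]
As $\Theta_{\ini}\in H^6$, it gives $\|\Theta_{\ini}\|_{W^{2,1}(\Omega_j)}\les b_j^{2/3}\le|j|b_j+j^{-2}$ for $j\ne0$. Hence $\Theta_{\ini}\in W^{2,1}(\Omega)$.

The linear propagator $S(t,\tau)$ of \eqref{eq:theta} has the symbol $\exp(-\int_\tau^tD)$. Since $|\partial_\eta D|\le4D$, we have $|S|+|\partial_\eta S|\les1$. Thus $(1+|\xi|^2)^{-1}S$ and its derivative in $\eta$ are bounded in $L^2$, uniformly in $t\ge\tau$. The corresponding convolution kernel $\kappa$ obeys $\|\kappa\|_{L^1}\les\|(1+|y|)\kappa\|_{L^2}\les1$, and so $\|S(t,\tau)\phi\|_{L^1}\les\|\phi\|_{W^{2,1}}$. Duhamel's formula now gives
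\[
\sup_{t\ge0}\|\theta(t)\|_{L^1}\les\|\Theta_{\ini}\|_{W^{2,1}}+\int_0^\infty\|N\|_{W^{2,1}}\,dt<\infty,
\]
and $\Theta_\infty\in L^1(\Omega)$ by Fatou's lemma.

\end{document}
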